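\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}

\title{Optimal Inapproximability for the Height and Area\\ of Planar Graph Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
This paper asks how well the minimum height and the minimum area of a planar
graph drawing can be approximated. The classical algorithms that draw on an
$n\times n$-grid are within a factor of $n$ of the optimum for both measures.
We show that essentially nothing better is possible. For every
$\varepsilon>0$, it is NP-hard to distinguish maximal planar graphs that have a
straight-line drawing of area $O(n)$ and height at most $n^{\varepsilon}$ from
those for which every poly-line drawing has height and width at least
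$n^{1-\varepsilon}$. The proof encodes a satisfiability problem in a
triangulation with red and blue edges (a {\em maze}), and nests copies of it
recursively. If the maze can be solved, then all copies can share the same few
layers. If it cannot, then many of them need layers of their own.
\end{abstract}

\section{Introduction}

One of the oldest goals of graph drawing is to draw a planar graph, without
crossings, on a small grid. De Fraysseix, Pach and Pollack \cite{FPP90} and
Schnyder \cite{Sch90} showed that quadratic area suffices for a straight-line
drawing; an $n\times n$-grid is always enough. This is asymptotically optimal
in the worst case \cite{DLT84}. But many graphs have far smaller drawings, and
one would like an algorithm that finds a small drawing whenever there is one.
The two usual measures of size are the area of the grid and its height, i.e.,
the number of rows.

Finding the minimum area exactly is NP-hard \cite{KW07,Bie14a}. For the height
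there is a fixed-parameter algorithm \cite{DFK08}, and NP-hardness was listed
as open in \cite{BD17,BCE19}. A line of work has given good algorithms for the
height of increasingly general graphs. Trees can be drawn optimally
\cite{MAR11}. Biedl and Demontigny gave a 2-approximation for maximal
outerplanar graphs \cite{BD17}, and constant factors are known for all
outerplanar graphs \cite{BBCR13} and for Halin graphs \cite{BS20}. Biedl and
Demontigny ended their paper by asking whether the height or the area can be
approximated for more general planar graphs.

There was some reason for optimism. If the embedding is fixed, and one counts
the edges that meet a vertical line instead of the rows, then there is an
$O(\log n)$-approximation \cite{CMO18}. Variants of that measure give lower
bounds on the height \cite{BCE19}. On the negative side, the closest published
result that we know is due to Bannister, Eppstein and Simons \cite{BES12}. They
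ruled out factors $n^{1/3-\varepsilon}$ or $n^{1/2-\varepsilon}$, depending on
the model, for compacting a given orthogonal drawing. In their setting
crossings are allowed and the shape of the drawing is prescribed.

In this paper, we settle the question for planar graphs in general:
\begin{quote}
{\em Unless P$\,=\,$NP, neither the minimum height nor the minimum area of a
planar drawing can be approximated in polynomial time within a factor of
$n^{1-\varepsilon}$, for any $\varepsilon>0$.}
\end{quote}
The exponent is optimal, because the $n\times n$-grid is an $n$-approximation
for both measures. The result holds for straight-line drawings and for
poly-line drawings, with a fixed or a free embedding, and already for maximal
planar graphs. Even if a graph is promised to have a straight-line drawing of
linear area, we cannot efficiently find a drawing of area $n^{2-\varepsilon}$,
however many bends we allow. Under the Exponential Time Hypothesis, the factor
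improves to $n/2^{O(\sqrt{\log n\log\log n})}$.

The reduction starts from the problem of finding a so-called {\em clean path}
in a maze. In Section~\ref{sec:mazes} we define this problem and the graphs
built from it. Section~\ref{sec:upper} shows that a clean path gives a very
small drawing, and Section~\ref{sec:lower} shows that even a fairly large
drawing gives a clean path. Section~\ref{sec:main} combines the two bounds. The
PCP theorem is not needed.

Several ingredients come from earlier work. Nested triangles are the classical
source of lower bounds \cite{DLT84}. Frati \cite{Fra10} trapped a subgraph
between two vertices with many parallel paths, and did so recursively, to prove
a height bound of $2^{\Omega(\sqrt{\log n})}$ for series-parallel graphs; our
{\em shells} are a version of this idea. Clean paths are paths that avoid
forbidden pairs \cite{GMO76}. Creating a gap from many copies of a hard path
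problem is familiar from the longest path problem \cite{KMR97,BHK04}. What is
new here is the link between forbidden pairs and layers, which lets the height
grow almost as fast as the graph in one case, and hardly at all in the other.

\section{Preliminaries}\label{sec:prelim}

All graphs in this paper are connected and have no loops. Intermediate graphs
may have parallel edges, but the graph produced by the reduction is simple. A
{\em plane graph} is a graph with a fixed crossing-free embedding in the plane.
A {\em triangulation} is a simple plane graph with at least four vertices in
which all faces are triangles; its underlying graph is maximal planar. By
Whitney's theorem, any two embeddings of a triangulation differ by a
homeomorphism of the sphere \cite[Section 4.3]{Die17}.

\smallskip\noindent{\bf Drawings: }
A {\em poly-line drawing}, or {\em drawing} for short, represents vertices by
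points and edges by polygonal curves without crossings. All vertices and bends
must have integer $y$-coordinates. It is a {\em straight-line drawing} if there
are no bends. We write $y(v)$ for the $y$-coordinate of a vertex $v$. The
{\em span} of a drawing is the difference between its largest and smallest
$y$-coordinate. Its {\em height} is the number of {\em layers} (horizontal
lines with integer $y$-coordinate) that it meets, which is the span plus one.
In a {\em grid drawing} the $x$-coordinates are integers as well. The
{\em width} is then defined like the height, and the {\em area} is the product
of the two.

A drawing of a plane graph need not use the given embedding. We call it
{\em faithful} if it is the image of that embedding under a homeomorphism of
the plane. So a faithful drawing may be mirrored, but every cycle encloses the
same parts of the graph as in the embedding. A faithful drawing induces
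faithful drawings of all subgraphs.

\smallskip\noindent{\bf Levellings: }
A {\em two-pole graph} is a plane graph in which every face is bounded by a
cycle (possibly of length 2), together with two vertices $s\neq t$ on the outer
face, its {\em poles}. An {\em $h$-levelling} assigns to every vertex $v$ a
level $\lambda(v)\in\{0,\dots,h\}$ such that
\begin{enumerate}
\item adjacent vertices have different levels,
\item every vertex other than $s$ has a lower neighbour, and
\item every vertex other than $t$ has a higher neighbour.
\end{enumerate}
It follows that $s$ is the unique lowest vertex and $t$ is the unique highest
one. We use two classical results, one to find levellings and one to draw them.

\begin{lemma}[\cite{LEC67}]\label{lem:st}
Let $(s,t)$ be an edge of a 2-connected graph. Then the vertices can be
numbered $0,1,2,\dots$ such that $s$ is first, $t$ is last, and every other
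vertex has both an earlier and a later neighbour.
\end{lemma}

In a {\em visibility representation}, vertices are disjoint horizontal segments
(possibly single points), and each edge is a vertical segment that joins the
segments of its ends and meets no other vertex. Edges do not overlap.

\begin{lemma}[\cite{RT86,TT86}, see also {\cite[Chapter 4]{DETT99}}]
\label{lem:vr}
Let $D$ be a simple plane acyclic digraph with $f$ faces, one source and one
sink, where source and sink are on the outer face. Let $\lambda$ be an integer
function on the vertices that increases along every edge. Then $D$ has a
visibility representation with the same embedding in which every vertex $v$ has
$y$-coordinate $\lambda(v)$, and all $x$-coordinates of segment ends are in
$\{0,\dots,f\}$.
\end{lemma}

\section{Mazes, Towers and Shells}\label{sec:mazes}

This section describes the problem that we reduce from, and the two-pole graphs
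that we build out of it.

Consider a graph in which every edge is red or blue. A path is {\em clean} if
no red edge has both of its ends on the path. In other words, a clean path uses
only blue edges and has no red chord.

\begin{definition}\label{def:maze}
A \emph{maze} is a triangulation $T$ with red and blue edges and five distinct
vertices $s,a,a',b,b'$ such that:
\begin{enumerate}
\item $\{s,a,a'\}$ and $\{s,b,b'\}$ are faces, and
\item all edges incident to $s$, $a'$ or $b'$ are red.
\end{enumerate}
The maze is \emph{solvable} if it has a clean path from $a$ to $b$.
\end{definition}

The following lemma is proved in the appendix.

\begin{lemma}\label{lem:maze}
Given a 3-CNF formula, one can construct in polynomial time a maze that is
solvable if and only if the formula is satisfiable.
\end{lemma}

From now on fix a maze $T$, let $r$ be its number of vertices, and let $m\ge 2$
be an integer. We will later choose $m$ much larger than $r$.

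\begin{definition}\label{def:tower}
The \emph{tower} $H$ consists of copies $T_1,\dots,T_m$ of $T$. For
$1\le i<m$, we glue $T_i$ to $T_{i+1}$ along their faces $\{s,b,b'\}$ if $i$ is
odd, and along their faces $\{s,a,a'\}$ if $i$ is even. In both cases we
identify vertices that have the same name.
\end{definition}

Thus every second copy is turned inside out. The tower is a triangulation with
at most $3rm$ edges, which inherit their colours from $T$. All copies share the
vertex $s$. Let $\Delta_i$ be the triangle common to $T_i$ and $T_{i+1}$, and
let $\Delta_0$ and $\Delta_m$ be the special faces of $T_1$ and $T_m$ that were
not glued. We write $\Delta_i=\{s,w_i,w_i'\}$, where $w_i$ is a copy of $a$ or
$b$, and $w_i'$ is a copy of $a'$ or $b'$. We embed $H$ with outer face
$\Delta_m$, so that the triangles $\Delta_0,\dots,\Delta_m$ are nested and
$T_i$ lies between $\Delta_{i-1}$ and $\Delta_i$. The poles of $H$ are $s$ and
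$t:=w_m$.

\smallskip\noindent{\bf Shells: }
We would like the two ends of every red edge to be many layers apart. To
achieve this, we attach to them a graph that is hard to draw, and wrap it in so
many cycles that it cannot extend above or below them.

\begin{definition}\label{def:Gj}
Let $G_0$ consist of two poles joined by two parallel edges. For $j\ge1$, the
graph $G_j$ has the same poles as $H$, and is obtained from $H$ by doing the
following for every edge $(u,v)$:
\begin{enumerate}
\item Replace $(u,v)$ by $2m^j$ parallel edges, embedded side by side. Pair
them up, starting from the middle, into nested 2-cycles $C_1,\dots,C_{m^j}$
(the \emph{shells} of $(u,v)$), with $C_1$ innermost.
\item If $(u,v)$ is red, then place a copy of $G_{j-1}$ (the \emph{core} of
$(u,v)$) inside $C_1$, and identify its poles with $u$ and $v$, in either
order.
\end{enumerate}
\end{definition}

The number of shells shrinks as we go deeper into the recursion. This is what
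keeps the size of $G_j$ close to $m^j$.

\begin{observation}\label{obs:size}
$G_j$ is a two-pole graph whose faces have length 2 or 3. It has at most
$2(6r)^jm^{j+1}$ edges.
\end{observation}
\begin{proof}
Both claims hold for $G_0$. The faces of $H$ remain triangles, and the parallel
edges create faces of length 2. The outer face of a core consists of two paths
of length at most 2 between its poles, so the two faces between the core and
$C_1$ are cycles of length at most 3. By induction, the number of edges is at
most $3rm\,(2m^j+2(6r)^{j-1}m^j)\le 2(6r)^jm^{j+1}$.
\end{proof}

\section{From Clean Path to Drawing}\label{sec:upper}

We now show that a solvable maze leads to a small drawing. We first find a
levelling of $G_j$, and then turn levellings into straight-line drawings of a
triangulation. The idea for the levelling is to put the clean path above
everything else. Its edges are blue, so it can climb through the whole tower at
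one level per edge. The remaining vertices use the same levels in all $m$
copies of the maze.

\begin{lemma}\label{lem:levelling}
If $T$ is solvable, then $G_j$ has a $(3mr^j)$-levelling for every $j\ge 0$.
\end{lemma}
\begin{proof}
Let $Z$ be a shortest clean path from $a$ to $b$. It has no red chord, and a
blue chord would give a shorter clean path. So $Z$ is an induced path. It
avoids $s$, $a'$ and $b'$, because these have no blue edges.

Contract $Z$ into one vertex $z$, keeping parallel edges. Since $Z$ is induced,
this creates no loop, and each face loses at most one edge. The resulting plane
graph is 2-connected: a cut vertex would appear twice on some face, and without
loops such a face has length at least 4. Also $z$ is adjacent to $s$, because
$a$ is. Lemma~\ref{lem:st} hence gives a numbering $\sigma$ of the contracted
graph, with values in $\{0,\dots,r-1\}$, in which $s$ is first and $z$ is last.

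Define $h_0=1$ and $h_j=rh_{j-1}+rm$. Then $h_j+2m\le r(h_{j-1}+2m)$, and so
$h_j\le 3mr^j$. We show by induction that $G_j$ has an $h_j$-levelling. This is
clear for $j=0$, so let $j\ge1$.

We begin with the vertices of $H$. The $m$ copies of $Z$ form a path
$Z^*=z_0,z_1,\dots,z_L$ from $z_0=w_0$ to $z_L=t$, where $L\le rm$. Set
$$\lambda(z_i)=rh_{j-1}+i,\qquad\text{and}\qquad
\lambda(v)=\sigma(v)\,h_{j-1}\quad\text{for } v\notin Z^*,$$
where $\sigma(v)$ is the number of the vertex of $T$ of which $v$ is a copy.
This is well-defined since the tower only identifies copies of the same vertex.
All levels are in $\{0,\dots,h_j\}$.

Every edge of $H$ belongs to some $T_i$. If both its ends are on $Z^*$, then it
is an edge of $Z^*$, so it is blue and the levels of its ends differ by one.
For any other edge, and in particular for any red edge, the levels differ by at
least $h_{j-1}$.

All vertices of $Z^*$ are higher than all other vertices. By the choice of
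$\sigma$, every vertex not on $Z^*$ therefore has a higher neighbour, and it
has a lower one unless it is $s$. A vertex on $Z^*$ has degree at least 3, so
it has a neighbour that is not on $Z^*$ and hence lower. Unless it is $t$, its
successor on $Z^*$ is a higher neighbour.

It remains to handle the cores. Let $\lambda'$ be an $h_{j-1}$-levelling of the
core of a red edge $(u,v)$, and say $u$ is its lowest pole. Every vertex
$w\neq u,v$ of the core has $0<\lambda'(w)<h_{j-1}$. Set
$\lambda(w)=\lambda(u)+\lambda'(w)$ if $\lambda(u)<\lambda(v)$, and
$\lambda(w)=\lambda(u)-\lambda'(w)$ otherwise. Since
$|\lambda(u)-\lambda(v)|\ge h_{j-1}$, these levels are strictly between
$\lambda(u)$ and $\lambda(v)$. So $\lambda$ orders the vertices of the core
either as $\lambda'$ does or in reverse. In both cases adjacent vertices have
different levels, and every $w\ne u,v$ has a lower and a higher neighbour.
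\end{proof}

The reduction must triangulate its graph without knowing the clean path, and
hence without knowing the shapes that the faces will have. So we need a way to
fill a face that works for all shapes at once. We get it by overlaying
triangulations of a convex polygon, a device that Aronov, Seidel and Souvaine
\cite{ASS93} used for compatible triangulations. Polygons may have angles of
$180^\circ$.

\begin{lemma}\label{lem:fill}
For every $\ell\ge3$ there are an integer $c_\ell\ge 1$ and a simple plane
graph $U_\ell$ such that:
\begin{enumerate}
\item The outer face of $U_\ell$ is a chordless cycle $u_1,\dots,u_\ell$, and
all inner faces are triangles.
\item For any simple polygon $P$ with integer corners $p_1,\dots,p_\ell$, we
can draw $U_\ell$ inside $P$ with straight edges and no crossings, such that
each $u_i$ is at $p_i$ and all coordinates are multiples of $1/c_\ell$.
\end{enumerate}
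\end{lemma}
\begin{proof}
Fix a strictly convex polygon $Q$ with rational corners $u_1,\dots,u_\ell$.
Draw all its diagonals, and make every crossing a vertex. This cuts $Q$ into
convex cells. In each cell, add a rational interior point and join it to all
vertices of the cell. The result is $U_\ell$. Its outer cycle has no chord,
since every diagonal is crossed by another one.

Whenever a vertex of $U_\ell$ lies in a triangle spanned by three corners of
$Q$, it is a convex combination of them with rational coefficients. Let
$c_\ell$ be a common denominator of these finitely many coefficients.

Given $P$, cut it by diagonals into non-degenerate triangles, using all $\ell$
corners. The corresponding diagonals triangulate $Q$. Map $u_i$ to $p_i$, and
extend this affinely over each of these triangles. This is a homeomorphism from
$Q$ to $P$. Since $U_\ell$ contains all diagonals of $Q$, each of its edges
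lies within one of the triangles, and is mapped to a straight segment. Affine
maps preserve convex combinations, so all coordinates are multiples of
$1/c_\ell$.
\end{proof}

\begin{lemma}\label{lem:triangulate}
Let $F$ be a two-pole graph with at most $W$ edges whose faces have length at
most 4, and let $h\ge1$ be an integer. In time polynomial in $W$ and $h$, we
can construct a triangulation $G$ with $\Theta(Wh)$ vertices such that:
\begin{enumerate}
\item $G$ contains a subdivision of $F$, embedded as in $F$.
\item If $F$ has an $h$-levelling, then $G$ has a faithful straight-line grid
drawing of width $O(W)$ and height $O(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build $G$ in four steps. Along the way we build the drawing, presuming that
an $h$-levelling exists. The graph will not depend on this levelling.

As the first step, subdivide every edge of $F$ five times. To draw the result,
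begin by subdividing every edge only once, which gives a simple graph. Double
all levels, give each new vertex a level strictly between those of its two
neighbours, and then triple all levels. Directing the edges upward gives a
digraph whose only source is $s$ and whose only sink is $t$. It has at most $W$
faces. By Lemma~\ref{lem:vr} it has a visibility representation in the box
$B=[0,W]\times[0,6h]$, with all vertices on layers that are multiples of 3.

Now place every vertex at the left end of its segment. If an edge runs at
$x$-coordinate $x$ from $u$ up to $v$, then re-route it from $u$ via
$(x,y(u)+1)$ and $(x,y(v)-1)$ to $v$. The drawing changes only in the
rectangles that extend one unit above and below the vertex segments. These
rectangles are disjoint, and each is met only by the edges of its own vertex,
which now form a star in it. So there are no crossings. Making the re-routing
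points into vertices, we have a faithful straight-line grid drawing of the
five-fold subdivision. Its unique lowest point is $s$ and its unique highest
point is $t$.

As the second step, surround the graph with a triangle
$\{\alpha,\beta,\gamma\}$ and add the edges $(\alpha,s)$ and $(\beta,t)$. In
the drawing we set
$$\alpha=(-W,-6h),\qquad \beta=(-W,24h),\qquad \gamma=(4W,-6h).$$
This triangle has $B$ in its interior. The two added edges reach $s$ from below
and $t$ from above, and so cross nothing. After mirroring the contents of $B$
horizontally if needed, the drawing is faithful. The graph is now simple, and
every face is bounded by a cycle of length at most 24.

As the third step, fill every inner face, say of length $\ell$, with a copy of
$U_\ell$. Since the outer cycle of $U_\ell$ is chordless, this gives a
triangulation, and it has $O(W)$ vertices. Extend the drawing using
Lemma~\ref{lem:fill}, and scale it by the constant $c_3c_4\cdots c_{24}$ to
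make all coordinates integers.

The last step only serves to make the area linear in the number of vertices.
The position of the outer triangle does not depend on the levelling. Scale this
triangle by 2 about the origin to get a second triangle around it. Add to the
graph this second triangle and all $\Theta(Wh)$ grid points that lie strictly
between the two, and triangulate the region between the triangles with straight
edges. This gives $G$ and its drawing.
\end{proof}

We can now define the output of the reduction. Given an integer $k\ge1$, set
$m:=(6r)^k$. Let $F$ consist of two copies of $G_k$, embedded side by side,
with their poles $s$ identified and their poles $t$ identified. (The second
copy will take care of the choice of the outer face.) By
Observation~\ref{obs:size}, the faces of $F$ have length at most 4, and $F$ has
at most $W:=4m^{k+2}$ edges. Let $G(T,k)$ be the triangulation that
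Lemma~\ref{lem:triangulate} gives for $F$, $W$ and $h:=m^2$. It can be built in
time $m^{O(k)}$, and its number of vertices is
\begin{equation}\label{eq:n}
n=\Theta(m^{k+4}).
\end{equation}
Here and below, hidden constants depend on neither $T$ nor $k$.

\begin{theorem}\label{thm:upper}
If $T$ is solvable, then $G(T,k)$ has a faithful straight-line grid drawing of
height $O(m^2)$ and area $O(n)$.
\end{theorem}
\begin{proof}
We have $3mr^k\le m^2=h$. Using the levelling of Lemma~\ref{lem:levelling} in
both copies of $G_k$ therefore gives an $h$-levelling of $F$. Now apply
Lemma~\ref{lem:triangulate}.
\end{proof}

\section{From Drawing to Clean Path}\label{sec:lower}

We now show that if $G(T,k)$ has any drawing of height at most $m^k$, then the
maze is solvable. Here is the idea. In a drawing of small height, the shells
keep every core between the layers of its poles, so the ends of a red edge are
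far apart. We then find a path through the entire tower along which the
$y$-coordinate is monotone. Each copy of the maze in which this path is not
clean uses up as many layers as a core does, and these layers are different for
different copies. So the path must be clean in one of them.

The {\em strip} of two vertices $u,v$ is the set of all points whose
$y$-coordinate lies in the closed interval between $y(u)$ and $y(v)$.

\begin{lemma}\label{lem:strip}
Let $j\ge1$, let $\Gamma$ be a faithful drawing of $G_j$ with span less than
$m^j$, and let $(u,v)$ be an edge of $H$. Then the innermost shell of $(u,v)$,
and everything inside it, lies in the strip of $u$ and $v$.
\end{lemma}
\begin{proof}
Let $Y=\max\{y(u),y(v)\}$, and let $Y_i$ be the largest $y$-coordinate on the
shell $C_i$. This is attained at a vertex or bend, so it is an integer. If
$Y_i>Y$, then a topmost point of $C_i$ is neither $u$ nor $v$. It hence lies
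strictly inside $C_{i+1}$, which implies $Y_{i+1}\ge Y_i+1$. So $Y_1>Y$ would
give $Y_{m^j}\ge Y+m^j$, contradicting the bound on the span. Therefore $C_1$
has no point above the strip, and symmetrically it has none below. The same
then holds for the region that it encloses.
\end{proof}

\begin{lemma}\label{lem:lower}
If $T$ is not solvable, then every faithful drawing of $G_j$ has span at least
$m^j$.
\end{lemma}
\begin{proof}
We use induction on $j$. The graph $G_0$ is a cycle and cannot be drawn within
one layer, so its span is at least 1. Let $j\ge1$, and assume for contradiction
that $\Gamma$ is a faithful drawing of $G_j$ with span less than $m^j$.

Every core is drawn faithfully, and so has span at least $m^{j-1}$ by
induction. By Lemma~\ref{lem:strip} it lies in the strip of its poles. Hence
\begin{equation}\label{eq:red}
|y(u)-y(v)|\ge m^{j-1}\qquad\text{for every red edge $(u,v)$ of $H$.}
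\end{equation}

Next, keep one edge of the innermost shell for every edge of $H$. This gives a
faithful drawing of $H$, and by Lemma~\ref{lem:strip} each edge lies in the
strip of its ends. Consider a vertex $v$ of $H$ that is not on the outer face
$\Delta_m$. Since $H$ is a triangulation, the neighbours of $v$ form a cycle
that has $v$ strictly inside. Some point on this cycle is strictly higher than
$v$, and so is one end of the edge that contains this point. Therefore $v$ has
a strictly higher neighbour in $H$, and symmetrically a strictly lower one.

Start at $w_0$, and keep moving to a strictly higher neighbour until reaching
$\Delta_m$. Do the same with strictly lower neighbours. This gives two paths in
$H$ that have only $w_0$ in common. So at least one of them, say $P$, avoids
$s$. By symmetry we may assume that the $y$-coordinate increases along $P$.

The triangles $\Delta_0,\dots,\Delta_m$ are nested, and disjoint except at $s$.
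So $P$ visits all of them, and reaches them for the first time in this order.
For $i=1,\dots,m$, let $q_i$ be the first vertex of $P$ on $\Delta_i$, and let
$p_i$ be the last vertex before $q_i$ that is on $\Delta_{i-1}$. The sub-path
$P_i$ from $p_i$ to $q_i$ has at least one edge and lies in $T_i$. The
sub-paths $P_1,\dots,P_m$ are edge-disjoint.

We claim that $P_i$ is not a clean path of $T_i$. If it were, then all its
edges would be blue. Since $w_{i-1}'$ and $w_i'$ have no blue edges, $P_i$
would connect $w_{i-1}$ and $w_i$. These are the vertices $a$ and $b$ of $T_i$
in some order, so $T$ would be solvable.

Thus $P_i$ contains both ends of a red edge. As the $y$-coordinate increases
along $P_i$, inequality~\eqref{eq:red} gives $y(q_i)-y(p_i)\ge m^{j-1}$.
Summing over all $i$, the $y$-coordinate increases by at least $m^j$ along $P$.
This contradicts the assumption on the span of $\Gamma$.
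\end{proof}

\begin{theorem}\label{thm:lower}
If $T$ is not solvable, then every poly-line drawing of $G(T,k)$, faithful or
not, has height more than $m^k$. Every poly-line grid drawing also has width
more than $m^k$.
\end{theorem}
\begin{proof}
Since $G(T,k)$ is a triangulation, any drawing of it is the image of its
embedding under a homeomorphism of the sphere. Consider the point that this
homeomorphism sends to infinity. The two subdivided copies of $G_k$ lie side by
side, so this point is in the outer face of at least one of them. That copy is
drawn faithfully. Viewing its subdivision vertices as bends, we get a faithful
drawing of $G_k$, which has span at least $m^k$ by Lemma~\ref{lem:lower}. For
the width, rotate the drawing by $90^\circ$.
\end{proof}

\section{Hardness of Approximation}\label{sec:main}

It only remains to choose $k$. A large constant gives our main result.

\begin{theorem}\label{thm:main}
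There is a constant $C$ such that for every $0<\varepsilon<\frac12$ it is
NP-hard to distinguish between the following two cases for a maximal planar
graph $G$ with $n$ vertices:
\begin{enumerate}
\item $G$ has a straight-line grid drawing of height at most $n^{\varepsilon}$
and area at most $Cn$.
\item Every poly-line drawing of $G$ has height at least $n^{1-\varepsilon}$.
In particular, every poly-line grid drawing has area at least
$n^{2-2\varepsilon}$.
\end{enumerate}
Consequently, for every $\varepsilon>0$, it is NP-hard to approximate the
minimum height or the minimum area of straight-line or poly-line drawings
within a factor of $n^{1-\varepsilon}$.
\end{theorem}
\begin{proof}
Fix $k$ with $4/(k+4)<\varepsilon$. Given a 3-CNF formula, let $T$ be the maze
of Lemma~\ref{lem:maze} and let $G=G(T,k)$. Since $k$ is constant, this takes
polynomial time. By~\eqref{eq:n} we have $m^2=O(n^{2/(k+4)})$ and
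$m^k=\Omega(n^{1-4/(k+4)})$. We may assume that $n$ is sufficiently large in
terms of $\varepsilon$, because we can enlarge $T$ by inserting vertices with
three red edges into faces other than the two special ones. If the formula is
satisfiable, then the first case holds by Theorem~\ref{thm:upper}. Otherwise
the second case holds by Theorem~\ref{thm:lower}.

For both height and area, the two cases are a factor
$\Omega(n^{1-2\varepsilon})$ apart. Since $\varepsilon$ can be arbitrarily
small, the last claim follows.
\end{proof}

The drawing of Theorem~\ref{thm:upper} is faithful, while
Theorem~\ref{thm:lower} covers all embeddings. So Theorem~\ref{thm:main} also
holds if the embedding and the outer face are prescribed. The statement about
the height also holds for the flat visibility representations used in
\cite{BD17}, whose minimum height equals that of straight-line drawings
\cite{Bie14b}.

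If we let $k$ grow, then we get even closer to the factor $n$. The Exponential
Time Hypothesis \cite{IPZ01} implies that satisfiability of 3-CNF formulas with
$N$ variables cannot be decided in time $2^{o(N)}$.

\begin{theorem}\label{thm:eth}
There is a constant $c$ such that, under the Exponential Time Hypothesis, no
polynomial-time algorithm approximates the minimum height or the minimum area
of straight-line or poly-line drawings of maximal planar graphs within a factor
of $O\big(n/2^{c\sqrt{\log n\log\log n}}\big)$.
\end{theorem}
\begin{proof}
A formula with $N$ variables has $O(N^3)$ distinct clauses, so its maze has
$\log r=O(\log N)$. Set $k=\lceil N^{1/3}\rceil$. By~\eqref{eq:n} we have
$\log n=\Theta(k\log m)=\Theta(k^2\log (6r))$, which is $\Omega(N^{2/3})$ and
$o(N)$. So we can build $G(T,k)$, and run any polynomial-time algorithm on it,
in time $2^{o(N)}$. Moreover
$$(\log m)^2=(k\log m)\cdot\log(6r)=O(\log n\,\log\log n).$$
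By Theorems~\ref{thm:upper} and~\ref{thm:lower}, the satisfiable and the
unsatisfiable case are a factor $\Omega(m^{k-2})=\Omega(n/m^6)$ apart in
height, and a factor $\Omega(m^{2k}/n)=\Omega(n/m^8)$ apart in area. If $c$ is
large enough, then an approximation algorithm as in the statement tells the two
cases apart for all large $N$.
\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusion}

We showed that the drawing algorithms from 1990, which never look at how small
a drawing the given graph has, are optimal approximation algorithms for height
and area up to a factor of $n^{\varepsilon}$. For maximal outerplanar graphs,
the umbrella depth determines the height up to a factor of 2 \cite{BD17}. For
maximal planar graphs, no efficiently computable parameter comes within a
factor of $n^{1-\varepsilon}$, unless P$\,=\,$NP. Good approximation algorithms
must therefore restrict the graph class, and the following questions remain:
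\begin{itemize}
\item The shells create vertices of large degree. How well can height and area
be approximated for planar graphs of bounded degree?
\item Clean paths can be found efficiently in graphs of bounded treewidth, so
our reduction says nothing about such graphs. Is there a good approximation
algorithm for the height of series-parallel graphs, or of all planar graphs of
bounded treewidth?
\item Is Theorem~\ref{thm:eth} tight? In particular, can the minimum area be
approximated within $n/\log^d n$ for every constant $d$?
\end{itemize}

\appendix
\section{Solving a Maze is NP-hard}

Here we prove Lemma~\ref{lem:maze}. De Berg and Khosravi \cite{BK12} showed
that satisfiability remains NP-complete for formulas of the following kind.
Every clause has at most three literals, which are all positive or all
negative. The variable-clause incidence graph comes with a crossing-free
embedding in which the variables lie on a line, the positive clauses and their
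edges lie above it, and the negative ones lie below it. So we may assume that
our formula has this form. All we need from it is that the incidence graph is
plane, and that around each variable the positive occurrences are consecutive.
By repeating literals, we give every clause exactly three.

\smallskip\noindent{\bf Gadgets: }
We use two gadgets. Each has an {\em entry} $e$, an {\em exit} $f$, and some
{\em ports}, all on its outer face.
\begin{itemize}
\item A {\em switch} is a blue 4-cycle $e,p,f,q$ with ports $p$ and $q$. A path
from $e$ to $f$ uses exactly one port, and it can be either one.
\item A {\em clause gadget} has ports $p_1,p_2,p_3$ and three further vertices
$c_1,c_2,d$. It consists of the red edge $(c_1,c_2)$ and the five blue paths
$$e,p_1,d;\qquad e,c_1,d;\qquad d,p_2,f;\qquad d,c_2,f;\qquad e,p_3,f.$$
To embed it, use straight edges and put $e,d,f$ at $(0,0),(2,0),(4,0)$, put
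$c_1,c_2$ at $(1,1),(3,1)$, and put $p_1,p_2,p_3$ at $(1,-1),(3,-1),(2,3)$.

The only blue path from $e$ to $f$ that uses no port is $e,c_1,d,c_2,f$, and it
is not clean. For each port there is a clean path that uses only this port,
namely $e,p_1,d,c_2,f$, or $e,c_1,d,p_2,f$, or $e,p_3,f$.
\end{itemize}

\smallskip\noindent{\bf Links and thread: }
Draw the incidence graph with straight edges and the given embedding, such that
all nodes have different $x$-coordinates. Choose small disks with disjoint
$x$-ranges around the nodes. Place a clause gadget in the disk of each clause,
with one port per literal. Place a switch in the disk of each variable, and
label its ports {\em true} and {\em false}. For each literal of each clause,
add a red edge (a {\em link}) from its port in the clause gadget to the port of
its variable that makes the literal false. The links follow the edges of the
incidence graph. They can be drawn without crossings because the positive
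occurrences of each variable are consecutive.

Now add a vertex $a$ to the left of everything and a vertex $b$ to the right.
Taking the gadgets from left to right, add blue edges (the {\em thread}) from
$a$ to the first entry, from each exit to the next entry, and from the last
exit to $b$. Between two consecutive disks the thread is straight. Within a
disk it walks around the gadget as needed to reach the entry and to leave from
the exit. In this way the thread crosses neither itself nor any gadget, and
each of its edges crosses each link $O(1)$ times.

Replace every crossing by a new switch. The thread arrives at its entry and
continues from its exit, and the two pieces of the link end at its two ports.
The result is a simple connected plane graph $M$ of polynomial size, with $a$
and $b$ on the outer face. A link $(u,v)$ that was crossed $\ell$ times has
become a sequence of red edges
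\begin{equation}\label{eq:link}
(u,p^1),\ (q^1,p^2),\ \dots,\ (q^{\ell-1},p^\ell),\ (q^\ell,v),
\end{equation}
where $p^i$ and $q^i$ are the ports of the $i$th switch along it. (For $\ell=0$
this is just the edge $(u,v)$.) The blue edges connect all gadgets in series.
So a blue path from $a$ to $b$ is the same as a choice, in every gadget, of a
blue path from entry to exit.

\smallskip\noindent{\bf Correctness: }
Assume that $Z$ is a clean path from $a$ to $b$ in $M$. Then $Z$ does not
contain both ends $u,v$ of a link. Indeed, if it contains $u$, then
by~\eqref{eq:link} it avoids $p^1$, hence contains $q^1$, hence avoids $p^2$,
and so on, until it avoids $v$. Give each variable the value of the port that
$Z$ uses in its switch. In every clause gadget $Z$ uses some port. It then
avoids the other end of the link at this port, which means that the
corresponding literal is true. So the formula is satisfied.

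Conversely, assume that we have a satisfying assignment. In the switch of each
variable, use the port of its value. In each clause gadget, take a clean path
whose only port belongs to a true literal. Now every link has an unused end. If
this is the end $u$ in~\eqref{eq:link}, then use $p^1,\dots,p^\ell$ in the
switches along the link, and otherwise use $q^1,\dots,q^\ell$. Either way every
edge of~\eqref{eq:link} has an unused end. So we get a clean path from $a$ to
$b$.

\smallskip\noindent{\bf Completing the maze: }
Add a vertex $s$ in the outer face of $M$, adjacent to $a$ and $b$. Add
vertices $a'$ and $b'$ of degree 2 such that $\{s,a,a'\}$ and $\{s,b,b'\}$ are
faces. Consider any other face, say with boundary walk $v_1,\dots,v_\ell$; we
have $\ell\ge3$. Insert into it a cycle of new vertices $u_1,\dots,u_\ell$,
join $u_i$ to $v_i$ and $v_{i+1}$ (indices modulo $\ell$), and join all $u_i$
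to one more new vertex inside the cycle. This gives a triangulation $T$. Colour
all edges that are not in $M$ red, so that $T$ is a maze.

Each of the added edges has an end that is not in $M$, and no blue path from
$a$ can reach such a vertex. Therefore $T$ and $M$ have the same clean paths
from $a$ to $b$, which proves Lemma~\ref{lem:maze}. \qed

\end{document}
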